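\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Dark matter spikes align generic orbits with the black hole spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a compact object on an eccentric and inclined Kerr orbit inside a collisionless dark matter spike, keeping the full velocity distribution of the spike. We write the orbit-averaged rates of change of the energy, angular momentum and Carter constant as quadratures, with no expansion in spin, eccentricity, inclination or field strength. We then obtain the leading far-zone drift of the inclination for arbitrary spin. We prove that it turns the orbit towards the spin, at every eccentricity and inclination, for all spikes grown adiabatically from an isotropic core or power-law cusp. The sign is opposite to that of radiation reaction and to that of a recent density-based treatment. It is fixed by the displacement of the capture cone, which we bound for all subextremal spins. For a cored halo and to first order in spin, we prove the same sign without a weak-field expansion for periastra beyond $20M$. Finally, a flattened spike in equilibrium changes the inclination even at zero spin, and its flattening can increase the dephasing.
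\end{abstract}
\maketitle

\section{Introduction}

An extreme or intermediate mass ratio inspiral lasts for so many cycles that weak environmental forces can be read from its gravitational wave (GW) signal. One such environment is the dark matter spike that forms when a black hole (BH) grows slowly inside a halo \cite{GS,SFW,FRW}. The spike acts on the smaller body mainly through dynamical friction \cite{Chandra,Eda}.

This force depends on the velocities of the dark matter particles as well as on their density. In Newtonian theory, including the velocities reverses the evolution of the eccentricity \cite{Becker,Doso}. Vicente, Karydas and Bertone gave the relativistic phase-space force and applied it to circular orbits in Schwarzschild \cite{VKB}. Xiong, Li and Chen \cite{XLC} and Speeney \textit{et al.} \cite{Speeney} evaluated it numerically in Kerr, and found that it can change sign close to the BH. Both calculations are for circular equatorial orbits. Eccentric Kerr orbits have been evolved with a Chandrasekhar-type force \cite{YT}. The extension of the phase-space force to eccentric and inclined orbits is listed as future work in Refs.~\cite{VKB,XLC}.

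Such orbits were recently considered by Maity, Mukherjee and Laha (MML) \cite{MML}. They worked to first order in spin and to fourth order in eccentricity and inclination, with a Newtonian drag directed against the velocity of the body. They found that the inclination evolves only through the spin, that it grows, and that flattening the spike lowers the dephasing. Their drag is that of a medium at rest. The particles of a spike move as fast as the body itself, and we shall see that all three conclusions depend on this difference.

Our model is the following:
\begin{itemize}
\item The primary is a Kerr BH of mass $M$ and spin $\chi M^2$, with $0\le\chi<1$.
\item The secondary has mass $\eta M\ll M$ and no spin. It moves adiabatically through bound, nonresonant geodesics.
\item The spike is collisionless and stationary. Its self-gravity and the feedback of the secondary are neglected.
\item The friction is the local force of Ref.~\cite{VKB}, with a constant Coulomb logarithm.
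\end{itemize}
Within this model we obtain the averaged rates for any bound orbit and any spin. Our main result is an explicit far-zone law for the inclination, valid for all spins, together with a proof that it describes alignment.

Some of the physical ingredients are known. Flattened halos pull satellites towards their symmetry plane \cite{Binney,Pen}, and rotating star clusters reorient binaries \cite{GDS}. A Kerr BH also captures retrograde particles more easily than prograde ones \cite{Young,Will,Mach}, which shapes the spike \cite{FRW} and underlies the force reversal of Refs.~\cite{XLC,Speeney}. To our knowledge, the resulting evolution of the inclination has not been calculated.

Section~\ref{sec:frame} sets out the orbits, the force and the spike. Section~\ref{sec:flux} derives the averaged rates. Section~\ref{sec:evol} states the alignment results and works out two examples, and Sec.~\ref{sec:disc} discusses their scope. The appendices treat the capture cone and prove the positivity statements. We set $G=c=M=1$.

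\section{Basic framework}
\label{sec:frame}

We use Boyer--Lindquist coordinates, with $\Sigma=r^2+\chi^2\cos^2\theta$ and $\Delta=r^2-2r+\chi^2$. A geodesic has specific energy $E$, axial angular momentum $L_z$ and Carter constant $Q$ \cite{Carter}. As in Refs.~\cite{Ryan96,MML}, we define
\begin{equation}
L^2=Q+L_z^2,\qquad \cos\iota=L_z/L .
\end{equation}
The four-velocity has $u_r=\pm\sqrt R/\Delta$ and $u_\theta=\pm\sqrt\Theta$, where
\begin{align}
P&=E(r^2+\chi^2)-\chi L_z,\quad T=\frac{L_z}{\sin\theta}-\chi E\sin\theta,\nonumber\\
R&=P^2-\Delta\,(r^2+L^2-2\chi EL_z+\chi^2E^2),\nonumber\\
\Theta&=L^2-\frac{L_z^2}{\sin^2\theta}-\chi^2(1-E^2)\cos^2\theta .
\label{eq:pot}
\end{align}
The radial turning points are $a(1\mp e)$. A dark matter particle has four-velocity $w^\mu$, and its orbital quantities carry a prime.

Let $f$ be the rest mass per unit phase-space volume, $dV=d^3w/w^0$ the invariant measure in a local frame, and $\gamma=-u\cdot w$. The acceleration found in Ref.~\cite{VKB} can be written as
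\begin{equation}
\frac{Du^\mu}{d\tau}=\beta\eta\int dV f\,\K(\gamma)\,(w^\mu-\gamma u^\mu),
\label{eq:force}
\end{equation}
where $\beta=4\pi\ln\Lambda$ and $\beta\eta^2\K$ is $\sqrt{\gamma^2-1}$ times the momentum-transfer cross section. At relative speed $v$ that cross section is $\beta\eta^2(1+v^2)^2/v^4$, so
\begin{equation}
\K(\gamma)=\frac{(2\gamma^2-1)^2}{(\gamma^2-1)^{3/2}} .
\label{eq:kernel}
\end{equation}
For slow motion $\K\to|\bm w-\bm u|^{-3}$.

Adiabatic growth conserves the actions $(J_r,J_\theta,L_z)$. If the initial halo is spherical and nonrotating, with distribution $F(J_r,L)$, then the spike is \cite{SFW,FRW}
\begin{equation}
f=F\big(J_r',\,J_\theta'+|L_z'|\big)
\label{eq:spike}
\end{equation}
on bound orbits that do not plunge, and $f=0$ elsewhere.

\section{Calculating the time-averaged rates}
\label{sec:flux}

\subsection{General case}

Here $f(E',L_z',L')$ is arbitrary. The force changes $u_\mu$ at fixed position. Applying Eq.~\eqref{eq:force} to $E=-u_t$, $L_z=u_\phi$ and $L^2=u_\theta^2+u_\phi^2/\sin^2\theta+\chi^2(1-E^2)\cos^2\theta$ gives
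\begin{equation}
\frac{dX}{d\tau}=\beta\eta\int dV f\,\K\,Y_X ,
\label{eq:inst}
\end{equation}
with
\begin{align}
Y_E&=E'-\gamma E,\qquad Y_{L_z}=L_z'-\gamma L_z,\nonumber\\
Y_{L^2}&=2(B-\gamma L^2),\quad Y_{\cos\iota}=\frac{L^2L_z'-L_zB}{L^3},
\label{eq:Y}\\
B&=\varsigma_\theta\sqrt{\Theta\Theta'}+\frac{L_zL_z'}{\sin^2\theta}+\chi^2(\gamma-EE')\cos^2\theta .\nonumber
\end{align}
The symbols $\varsigma_r,\varsigma_\theta=\pm1$ are the relative signs of the two radial and the two polar velocities. The separated form of the inverse metric gives
\begin{equation}
\Sigma\gamma=\frac{PP'-\varsigma_r\sqrt{RR'}}{\Delta}-\varsigma_\theta\sqrt{\Theta\Theta'}-TT' .
\end{equation}
Each $Y_X$ vanishes at $w=u$, so the singularity of $\K$ is integrable.

For each choice of signs, $dV=dE'dL_z'\,d(L'^2)/(2\sin\theta\sqrt{R'\Theta'})$ \cite{FRW}. In Mino time, $d\lambda=d\tau/\Sigma$, the radial and polar motions decouple. A nonresonant orbit therefore samples $(r,\theta)$ with weight $dr\,d\theta/\sqrt{R\Theta}$ \cite{DH}. Since $dt/d\lambda=(r^2+\chi^2)P/\Delta+\chi T\sin\theta$, we obtain
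\begin{widetext}
\begin{equation}
\Big\langle\frac{dX}{dt}\Big\rangle_t=\frac{\beta\eta}{\mathcal N}\int dE'dL_z'\,d(L'^2)\,f\sum_{\varsigma_r,\varsigma_\theta}\iint\frac{\Sigma\,\K(\gamma)\,Y_X\;dr\,d\theta}{2\sin\theta\sqrt{RR'\,\Theta\Theta'}},
\qquad
\mathcal N=\iint\frac{dr\,d\theta}{\sqrt{R\Theta}}\Big[\frac{(r^2+\chi^2)P}{\Delta}+\chi T\sin\theta\Big].
\label{eq:exact}
\end{equation}
\end{widetext}
The first $(r,\theta)$ integral covers the region visited by both orbits, and the second covers the region visited by the secondary. Equation~\eqref{eq:exact} involves no expansion in $\chi$, $e$, $\iota$ or $1/r$. It holds for any kernel, so the full scattering and accretion cross sections of Ref.~\cite{VKB} may be used in it. The rates of $a$ and $e$ follow by differentiating $R(a(1\mp e))=0$.

We now specialize to the spike~\eqref{eq:spike} and reduce the inclination rate in two limits.

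\subsection{Special case: slow rotation}

To first order in $\chi$, the metric is Schwarzschild with $d\phi$ replaced by $d\phi-\omega\,dt$, where $\omega=2\chi/r^3$. We write $h=1-2/r$ and work in the frame of the zero angular momentum observer. In this frame a particle has energy $\varepsilon'$, spatial four-velocity $\bm w$ and tangential component $w_{\rm T}$, and
\begin{equation}
E'=\sqrt h\,\varepsilon'+\omega L_z',\qquad L'=rw_{\rm T}.
\label{eq:local}
\end{equation}
Let $\bm n$ be the radial unit vector, $\bm t$ the direction of the tangential velocity of the secondary, and $\bm\ell=\bm n\times\bm t$. With $\cos\theta=\sin\iota\sin\psi$, we have
\begin{equation}
\bm s\equiv\bm z\times\bm n=\cos\iota\,\bm t+\zeta\bm\ell,\qquad \zeta^2=\sin^2\iota\cos^2\psi ,
\end{equation}
where $\bm z$ is the spin direction. Put $w_\parallel=\bm w\cdot\bm t$ and $w_\perp=\bm w\cdot\bm\ell$. Then $L_z'=r(w_\parallel\cos\iota+\zeta w_\perp)$ and $B=Lrw_\parallel$, so that
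\begin{equation}
Y_{\cos\iota}=r\zeta w_\perp/L .
\label{eq:Yi}
\end{equation}
Because $\gamma$ is even in $w_\perp$, only the part of $f$ that is odd in $w_\perp$ changes the inclination.

Let $f_0(E',L')$ be the Schwarzschild spike, including its steps at the separatrix and at $E'=1$. The radial action is
\begin{equation}
J_r'=\frac1\pi\int\frac{dr}{h}\sqrt{(E'-\omega L_z')^2-h(1+L'^2/r^2)} .
\end{equation}
To first order, this is the Schwarzschild action at energy $E'-\bar\omega L_z'$, where $\bar\omega$ is the time average of $\omega$ along the orbit of the particle. Also $J_\theta'+|L_z'|=L'+O(\chi^2)$. The two steps follow the same rule. The top of the potential barrier, at radius $r_u$, shifts by $\omega(r_u)L_z'$, and $\bar\omega=\omega(r_u)$ on the separatrix. The escape energy does not shift, and $\bar\omega=0$ there. Hence $f=f_0(E'-\bar\omega L_z',L')$, and Eq.~\eqref{eq:local} gives
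\begin{equation}
f=f_0(\sqrt h\,\varepsilon',rw_{\rm T})+(-\partial_{E'}f_0)(\bar\omega-\omega)L_z' .
\label{eq:df}
\end{equation}

The periastron precesses much faster than the orbit decays, so $\psi$ is averaged independently of $r$, and $\langle\zeta^2\rangle=\frac12\sin^2\iota$. With $d\tau/dt=h/E$ we find
\begin{align}
\langle\dot\iota\rangle_t&=-\frac{\beta\eta\sin\iota}{2EL}\,\big\langle r^2h\,W\big\rangle_t+O(\chi^2),\nonumber\\
W&=\int dV\,(-\partial_{E'}f_0)\,(\bar\omega-\omega)\,\K(\gamma)\,w_\perp^2 .
\label{eq:slow}
\end{align}
The remaining average is along a Schwarzschild geodesic. Equation~\eqref{eq:slow} is exact in $e$, $\iota$ and $1/r$.

\subsection{Special case: far zone with arbitrary spin}
\label{sec:far}

We now take $r\gg1$ at fixed $e$ and $\chi$, and assume that $F$ varies on the scale $\sqrt r$ of the actions. The escape speed is $V=\sqrt{2/r}$. A particle has $\E=(w^2-V^2)/2=-1/(2a')$, and its semiminor axis is $b'=L'\sqrt{a'}$. The Newtonian spike is $f_N=F(\sqrt{a'}-L',L')$. The corrections of order $\chi^2$ to Eqs.~\eqref{eq:local} and \eqref{eq:Yi} have relative size $r^{-2}$, while the effect we seek has size $r^{-3/2}$ relative to the drag. We split
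\begin{equation}
f=f_N-f_N\,1_{\rm cap}+(f-f_N)(1-1_{\rm cap}),
\label{eq:split}
\end{equation}
where $1_{\rm cap}$ is the indicator of the captured orbits. The first term is even in $w_\perp$ and does not contribute.

The second term is a narrow empty cone around the radial direction. Its particles have $L'=O(1)$ and probe the strong field, so it cannot be expanded in $\chi$. Use coordinates $(x,y)=(L_z'/\sin\theta,\,w_\theta)$, which are $r$ times the tangential velocity. Up to $O(1/r)$, the cross section of the cone is the capture region at $E'=1$. Appendix~\ref{app:cone} shows that its first moment is
\begin{equation}
\iint_{\rm cap}(x,y)\,dx\,dy=\big(-\pi\chi\,\C\sin\theta,\;0\big),
\label{eq:moment}
\end{equation}
where
\begin{equation}
\C(\chi,\theta)=\frac1\pi\int_0^{2\pi}\frac{L_c^4}{2r_c^{3/2}}\,\sin^2\varphi\,d\varphi .
\label{eq:C}
\end{equation}
Here $L_c$ and $r_c$ belong to the marginally bound spherical orbit with $\cos\iota'=\sin\theta\cos\varphi$. The appendix also shows that $\C=16+\chi^2(1-\frac12\sin^2\theta)+O(\chi^4)$, and that for every spin and latitude
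\begin{equation}
\C\ge 6\sqrt3+1+\sqrt5>13.6 .
\label{eq:Cbound}
\end{equation}
Across the cone, $f_N$ and $\K$ change by a fraction $O(r^{-1/2})$. Taking their values on the axis, the cone contributes
\begin{equation}
\int dV f\,\K\,w_\perp\Big|_{\rm cone}=\frac{\pi\chi\,\C\,\zeta}{r^3}\int_{-V}^{V}\frac{f_N(w\bm n)\,dw}{|w\bm n-\bm u|^3}.
\end{equation}

The third term of Eq.~\eqref{eq:split} comes from the change in the actions. For $L'\gg1$, its spin-dependent part is given by Eq.~\eqref{eq:df} with the Keplerian average $\bar\omega=2\chi/b'^3$. This corresponds to a shift $-2\chi L_z'/L'^3$ in $J_r'$. The quadrupole of the BH and the higher spin-orbit terms shift the actions by $O(\chi/L'^3)$, and the shifts stay bounded for $L'=O(1)$. The force weights these shifts with $w_\perp d^2w_{\rm T}\propto L'^2dL'$, up to $L'\sim\sqrt r$. The leading shift thus gives $\int dL'\sim\sqrt r$, while all others give at most $\ln r$. The third term is therefore linear in $\chi$ at leading order.

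Adding the two contributions and averaging, we arrive at
\begin{equation}
\langle\dot\iota\rangle_t=-\frac{\beta\eta\,\chi\sin\iota}{2\sqrt{a(1-e^2)}}\,\langle\G\rangle_t ,
\label{eq:law}
\end{equation}
with relative corrections $O(a^{-1/2}\ln a)$. The average is along a Kepler ellipse, and
\begin{align}
\G={}&\frac{\pi\bar\C}{r^2}\int_{-V}^{V}\frac{f_N(w\bm n)\,dw}{|w\bm n-\bm u|^3}\nonumber\\
&+\frac2r\int d^3w\,(-\partial_\E f_N)\Big(\frac{r^3}{b'^3}-1\Big)\frac{w_\perp^2}{|\bm w-\bm u|^3}.
\label{eq:G}
\end{align}
The derivative is at fixed $L'$ and includes any step at $\E=0$. The coefficient $\bar\C(\chi,\iota)=\pi^{-1}\int_0^{2\pi}\C\cos^2\psi\,d\psi$ is a weighted mean of $\C$, so it also obeys Eq.~\eqref{eq:Cbound}.

As a check, consider the separatrix step in Eq.~\eqref{eq:slow} at large $r$. It has $L'\to4$, $\bar\omega\to\chi/32$ and $dL'=8\,dE'$. These values reproduce the first line of Eq.~\eqref{eq:G} with $\bar\C=16$.

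\section{Binary evolution in the spike}
\label{sec:evol}

\subsection{Dark matter distributions and alignment}

The first line of Eq.~\eqref{eq:G} is positive. The second has no definite sign, because particles with $b'>r$ lag behind the local inertial frames. We consider two families of spikes.
\begin{itemize}
\item[(a)] $F$ is any nonincreasing function of $J_r+L$, so that the far-zone spike is isotropic. This includes the isotropic power laws $\rho\propto r^{-\alpha}$ with $\alpha\ge3/2$. It also includes constant $F$, which describes growth in a cored halo.
\item[(b)] The BH grows in an isotropic, self-gravitating cusp $\rho\propto r^{-\alpha_0}$ with $0<\alpha_0<2$. The spike has slope $\alpha=(9-2\alpha_0)/(4-\alpha_0)$ \cite{GS}. The standard value $\alpha=7/3$, used by MML, corresponds to $\alpha_0=1$.
\end{itemize}

\textit{Far-zone alignment.} For every spike of type (a) or (b) and every $0<\chi<1$, we have $\G>0$ at each point of the orbit at which dark matter is present. The leading drift~\eqref{eq:law} therefore decreases $\iota$ for all $0\le e<1$ and $0<\iota<\pi$.

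The proof is in Appendix~\ref{app:far}. It shows that the cone outweighs the lagging particles separately on each energy shell. Note that the result covers retrograde orbits, which are also turned towards the spin.

This statement concerns the leading order in $1/a$. For the cored halo we can also give an explicit radius.

\textit{Alignment at finite radius.} For constant $F$, the fully relativistic integral $W$ in Eq.~\eqref{eq:slow} is positive for $r\ge20$ and any bound velocity of the secondary. To first order in spin, every inclined orbit with periastron beyond $20M$ is therefore turned towards the spin.

The proof is in Appendix~\ref{app:finite}. The value $20M$ comes from our estimates and does not mark a change of sign.

\subsection{Cored halo and radiation reaction}

We need one integral over a shell $|\bm w|=v$. The multipole expansion gives $\oint d\Omega\,w_\perp/|\bm w-\bm u|=(4\pi/3)u_\perp\min(1/v,\,v^2/u^3)$. Differentiating with respect to $u_\perp$ at $u_\perp=0$,
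\begin{equation}
v\oint d\Omega\,\frac{w_\perp^2}{|\bm w-\bm u|^3}=\frac{4\pi}{3}\min\Big(1,\frac{v^3}{u^3}\Big).
\label{eq:shell}
\end{equation}
For constant $F$, the density is $\rho=4\pi FV^3/3$ and only the step at $\E=0$ enters the second line of Eq.~\eqref{eq:G}. At any eccentricity we get
\begin{equation}
\G=\frac{\pi\bar\C F}{L^2}\Big[\frac{V-\dot r}{|V\bm n-\bm u|}+\frac{V+\dot r}{|V\bm n+\bm u|}\Big]-\frac{8\pi F}{3r}.
\end{equation}
For a circular orbit this gives
\begin{equation}
\langle\dot\iota\rangle_t=-\Gamma\beta\eta\chi\rho(a)\sin\iota,\quad
\Gamma=\frac{\sqrt3}{8}\bar\C-\frac{1}{2\sqrt2}.
\label{eq:circ}
\end{equation}
At small spin $\Gamma\simeq3.11$, and $\Gamma>2.5$ at all spins.

The drag used by MML gives the same expression with $\Gamma=-1$. Their term is present in Eq.~\eqref{eq:circ}, multiplied by the fraction $\xi=1/(2\sqrt2)$ of particles that are slower than the secondary. The cone term is about ten times larger and has the opposite sign.

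Radiation reaction increases the inclination of a circular orbit at the rate $\dot\iota=\frac{244}{15}\eta\chi a^{-11/2}\sin\iota$ \cite{Ryan95}, while $\dot a=-\frac{64}{5}\eta a^{-3}$. Friction adds $\dot a=-2\xi\beta\eta\rho a^{5/2}$. If $\mathcal R$ is the ratio of the frictional to the radiative decay rate, then
\begin{equation}
\frac{d\iota}{d\ln a}=\frac{\chi\sin\iota}{a^{3/2}}\;\frac{\sqrt2\,\Gamma\mathcal R-61/48}{1+\mathcal R}.
\end{equation}
The net drift changes sign at $\mathcal R\simeq0.29$ for small spin, and at $\mathcal R<0.35$ for any spin. The spike thus controls the direction of the drift even in part of the regime where GWs control the decay.

\subsection{Flattened spike and dephasing}

MML also introduced the toy density $\rho=\rho_{\rm eq}(r)(1-k_2\cos^2\theta)$, with $\rho_{\rm eq}\propto r^{-\alpha}$ and $0<k_2<1$. A collisionless gas needs anisotropic velocities to keep this shape. Among distributions $f(\E,L_z')$ that are even in $L_z'$, the density determines $f$ \cite{LB}. We treat this equilibrium at Newtonian order, where the spin plays no role.

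Write $\rho/\rho_{\rm eq}=(1-k_2)+k_2\sin^2\theta$. The first part is generated by $f_1\propto(-\E)^{\alpha-3/2}$. The second is generated by $f_2\propto L_z'^2(-\E)^{\alpha-1/2}$, whose density is proportional to $r^2V^{2\alpha+4}\sin^2\theta\propto r^{-\alpha}\sin^2\theta$. Both are nonnegative.

The acceleration is $\beta\eta\nabla_{\bm u}\Psi$, where $\Psi=\int d^3w\,f/|\bm w-\bm u|$ \cite{RMJ}. Since $L_z'=r\,\bm s\cdot\bm w$, the function $f_2$ has only a monopole and a quadrupole in velocity space. Put $z=u/V$, $p(x)=(1-x^2)^{\alpha-1/2}$ and $N=\int_0^1x^4p\,dx$. Normalizing $f_2$ to the density $\rho_{\rm eq}\sin^2\theta$, the multipole expansion gives
\begin{align}
\Psi_2&=\frac{\rho_{\rm eq}}{V}\Big\{s^2H_0+\frac{3H_2}{5V^2}\Big[(\bm s\cdot\bm u)^2-\frac{s^2u^2}{3}\Big]\Big\},\nonumber\\
NH_0&=z^{-1}\!\int_0^zx^4p\,dx+\int_z^1x^3p\,dx,\nonumber\\
NH_2&=z^{-5}\!\int_0^zx^6p\,dx+\int_z^1xp\,dx .
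\label{eq:Psi}
\end{align}
Only $(\bm s\cdot\bm u)^2$ has a gradient along $\bm\ell$. Using Eq.~\eqref{eq:Yi} and $\bm s\cdot\bm u=(L/r)\cos\iota$, we find for all $e$ and $\iota$
\begin{equation}
\langle\dot\iota\rangle_t=-\frac35\,\beta\eta k_2\sin\iota\cos\iota\,\Big\langle\frac{\rho_{\rm eq}H_2}{V^3}\Big\rangle_t .
\label{eq:flat}
\end{equation}
As $H_2>0$, the orbit approaches the equatorial plane from either side. This is the effect described by Binney \cite{Binney}, here in closed form for the MML profile.

For a circular orbit with $\alpha=7/3$, the binomial series of $p$ at $z^2=1/2$ gives $H_2\simeq1.90$. Then
\begin{equation}
\langle\dot\iota\rangle_t\simeq-0.40\,\beta\eta k_2\,\rho_{\rm eq}\,a^{3/2}\sin\iota\cos\iota .
\end{equation}
At $a=50$, $\chi=0.09$, $k_2=1/2$ and small $\iota$, this is about $800$ times the rate found by MML, with the opposite sign.

The averaged tangential drag on this orbit is $\beta\eta\rho_{\rm eq}\Xi/u^2$. With $\langle s^2\rangle=1-\frac12\sin^2\iota$, Eq.~\eqref{eq:Psi} gives
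\begin{align}
\Xi={}&(1-k_2)\,\xi+k_2\,\xi_0\big(1-\tfrac12\sin^2\iota\big)\nonumber\\
&+k_2\,\xi_2\big(\tfrac23-\tfrac56\sin^2\iota\big).
\end{align}
Here $\xi\simeq0.582$ is the slow fraction of $f_1$, $\xi_0=-z^2\,dH_0/dz\simeq0.562$, and $\xi_2=-\frac35z^2\,d(z^2H_2)/dz\simeq0.288$. To first order in the density, the dephasing $\delta\Phi$ is linear in the drag. At fixed equatorial density, therefore,
\begin{equation}
\frac{\delta\Phi(k_2)}{\delta\Phi(0)}\simeq1+k_2\,(0.295-0.895\sin^2\iota).
\label{eq:deph}
\end{equation}
A medium at rest gives $1-\frac12k_2\sin^2\iota$ instead. In the equilibrium model, flattening increases the dephasing of orbits within about $35^\circ$ of the equator. At $\iota=\pi/20$, the inclination used by MML, the fractional change is $+0.27k_2$ rather than $-0.012k_2$. Distributions that also depend on $L'$ can have the same density and other coefficients, so the density alone does not determine this correction.

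\section{Discussion}
\label{sec:disc}

We have extended the phase-space treatment of dynamical friction from circular equatorial orbits to generic bound orbits in Kerr. Equation~\eqref{eq:exact} gives the rates needed for an adiabatic inspiral. Equations~\eqref{eq:slow} and \eqref{eq:law} reduce the inclination rate for slow rotation at any radius, and for arbitrary rotation in the far zone.

The far-zone drift is towards alignment for all the standard adiabatic spikes, although their progenitor halos do not rotate. The BH removes more retrograde than prograde particles, and the missing cone exerts a torque of the same order as frame dragging. The drift per $e$-fold of $a$ is of order $\chi(M/a)^{3/2}$, as it is for radiation reaction. It is thus a small correction to the orientation, and we have not assessed its detectability. A spike that is flattened at Newtonian order acts more strongly, as Eqs.~\eqref{eq:flat} and \eqref{eq:deph} show.

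We have not proved the sign at every radius. At finite radius the proof covers only the cored halo, at first order in spin and outside $20M$. Close to a rapidly spinning BH, where the drag itself can reverse \cite{XLC,Speeney}, Eq.~\eqref{eq:exact} applies but remains to be evaluated. All our results also assume a local force and a fixed spike with an empty capture cone. Long-range resonant torques \cite{RT,Levin}, feedback \cite{Kav}, and scattering by stars \cite{Sharpe,ASH} lie outside this model and could compete with the effect found here.

\appendix

\section{The capture cone}
\label{app:cone}

We drop the primes and set $E=1$. Marginally bound orbits have been studied in Refs.~\cite{Young,Will,Hod}. Here we need the first moment of the capture region. Equation~\eqref{eq:pot} becomes
\begin{equation}
R=2r^3-L^2r^2+2K_0r-\chi^2Q,
\label{eq:cubic}
\end{equation}
with $L^2=x^2+y^2$ and
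\begin{align}
K_0&=L^2-2\chi L_z+\chi^2\nonumber\\
&=(x-\chi\sin\theta)^2+y^2+\chi^2\cos^2\theta .
\end{align}
A particle is captured when $P>\sqrt{\Delta(r^2+K_0)}$ at every radius outside the horizon. The left side is affine in $(x,y)$ and the right side is convex. The capture region is therefore convex, and it contains the origin. Its boundary is $L=L_c(\mu)$, where $\mu=L_z/L=\sin\theta\cos\varphi$ and $\varphi$ is the polar angle in the $(x,y)$ plane. On the boundary, $R$ has a unique double root $r_c=\sigma^2>1$.

At this root write $P=\Delta n$, so that $r_c^2+K_0=\Delta n^2$. The condition $\partial_rR=0$ becomes $(r_c-1)n^2-2r_cn+r_c=0$, with solutions $n=\sigma/(\sigma\mp1)$. The smaller one would make $K_0<0$, because $\Delta<r_c^2$. Hence $n=\sigma/(\sigma-1)$. Since $P=\Delta+2r_c-\chi L_z$, it follows that
\begin{equation}
2r_c-\chi L_z=\frac{\Delta}{\sigma-1},
\label{eq:id1}
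\end{equation}
or equivalently $(\sigma-1)\chi L_z=2\sigma^3-\sigma^4-\chi^2$. In the form~\eqref{eq:cubic}, $\partial_rR=0$ reads $(\sigma^2-1)L^2+2\chi L_z=3\sigma^4+\chi^2$. Eliminating $\chi^2$ between the last two relations gives
\begin{equation}
(\sigma-1)L^2+\chi L_z=2\sigma^3 .
\label{eq:id2}
\end{equation}
Now vary $R=0$ along the boundary. The change in $r_c$ drops out, leaving $\Delta L\,dL=-\chi(2r_c-\chi L_z)\,dL_z$. With $L_z=\mu L$, Eqs.~\eqref{eq:id1} and \eqref{eq:id2} give
\begin{equation}
\frac{dL_c}{d\mu}=-\frac{\chi L_c^2}{2r_c^{3/2}} .
\label{eq:ode}
\end{equation}

The $y$ moment of the region vanishes by symmetry. The $x$ moment is $\frac13\int_0^{2\pi}L_c^3\cos\varphi\,d\varphi$. Integrating by parts and using Eq.~\eqref{eq:ode} gives Eqs.~\eqref{eq:moment} and \eqref{eq:C}. For small spin, $L_c^2=16-8\chi\mu-\chi^2$ and $\sigma=2-\chi\mu/2-\chi^2/8$, up to $O(\chi^3)$. Then
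\begin{equation}
D\equiv\frac{L_c^4}{2r_c^{3/2}}=16-4\chi\mu+\chi^2(1-2\mu^2)+O(\chi^3),
\end{equation}
which gives the expansion of $\C$ quoted in the text.

For the lower bound, let $r_3$ be the third root of Eq.~\eqref{eq:cubic}. The product of the roots is $\chi^2Q/2\ge0$, so $r_3\ge0$. Their sum gives $L_c^2=4r_c+2r_3\ge4r_c$. Hence $D\ge4L_c$, and Eq.~\eqref{eq:ode} implies $d(L_c^2)/d\mu\le-8\chi$. Integrating from the equatorial value $L_c(1)=2+2\sqrt{1-\chi}$ \cite{BPT},
\begin{equation}
L_c^2\ge8+4\chi+8\sqrt{1-\chi}-8\chi\mu\ge12-8\chi\mu .
\end{equation}
Only the even part of $D$ in $\mu$ contributes to Eq.~\eqref{eq:C}. The even part of $\sqrt{12-8\chi\mu}$ is $[6+\sqrt{36-16\chi^2\mu^2}]^{1/2}$. This is concave in $\chi^2\mu^2\in[0,1]$, so it lies above its chord
\begin{equation}
\sqrt{12}-(\sqrt{12}-1-\sqrt5)\,\chi^2\mu^2 .
\end{equation}
The mean of $\mu^2$ with weight $\sin^2\varphi/\pi$ is at most $1/4$. Therefore $\C\ge4\sqrt{12}-(\sqrt{12}-1-\sqrt5)$, which is Eq.~\eqref{eq:Cbound}.

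\section{Positivity in the far zone}
\label{app:far}

We first show that both families of spikes satisfy
\begin{equation}
0\le-\partial_\E f_N(\E,L')\le\frac{-\partial_\E f_N(\E,0)}{\big(1-L'/2\sqrt{a'}\big)^{3}} .
\label{eq:hyp}
\end{equation}
For family (a) this is immediate, as $f_N$ does not depend on $L'$.

For family (b), the initial potential is $\Phi\propto r^{2-\alpha_0}$, and the initial distribution is a power of the energy \cite{GS}. By scaling, $F\propto\J^{-\nu}$ with $\nu=(6-\alpha_0)/(4-\alpha_0)<2$. Here $\J(J_r,L)$ is the radial action of the radial orbit with the same initial energy, and it is homogeneous of degree one. The ratio $\kappa=\partial_L\J/\partial_{J_r}\J$ is the apsidal angle of the initial orbit divided by $\pi$.

We use the classical bound $\kappa\ge1/2$. To see it, put $q=r^{-2}$, so that
\begin{equation}
\kappa=\frac{L}{2\pi}\int_{q_1}^{q_2}\frac{dq}{\sqrt{2E_iq-L^2q^2-2q\Phi}},
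\end{equation}
where $E_i$ is the initial energy. The function $q\Phi\propto q^{\alpha_0/2}$ is concave. The radicand is thus at most $L^2(q-q_1)(q_2-q)$, and the bound follows.

A level curve of $\J$ has slope $dJ_r/dL=-\kappa$, so $\J\ge J_r+L/2$. Euler's relation gives $\partial_{J_r}\J=\J/(J_r+\kappa L)$. Hence
\begin{equation}
0\le-\partial_{J_r}\J^{-\nu}=\frac{\nu\,\J^{-\nu}}{J_r+\kappa L}\le\frac{\nu}{(J_r+L/2)^{\nu+1}},
\end{equation}
with equality in the last step at $L=0$. Setting $J_r=\sqrt{a'}-L'$ and using $\nu+1<3$ gives Eq.~\eqref{eq:hyp}.

Now fix $r$. On radial orbits write $f_N(w\bm n)=\int_{|w|}^Vdm(v)$, where $dm\ge0$ includes any step at $v=V$. We compare the two lines of Eq.~\eqref{eq:G} at each speed $v$.

For the first line, pair $w$ with $-w$. Convexity of $x^{-3/2}$ gives
\begin{align}
\int_{-v}^{v}\frac{dw}{|w\bm n-\bm u|^3}&\ge\int_{-v}^{v}\frac{dw}{(w^2+u^2)^{3/2}}=\frac{2v}{u^2\sqrt{u^2+v^2}}\nonumber\\
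&\ge\frac{\sqrt2}{v^2}\min\Big(1,\frac{v^3}{u^3}\Big).
\label{eq:axis}
\end{align}
For the second line, define $y\ge0$ by $V^2=(1+y^2)v^2$. Since $L'\le rv$ and $a'^{-1/2}=yv$, we have
\begin{equation}
\frac{r}{b'}\ge y,\qquad \frac{L'}{2\sqrt{a'}}\le\frac{y}{1+y^2}.
\end{equation}
Thus $r^3/b'^3-1\ge-(1-y^3)_+$, where the subscript denotes the positive part. We apply Eq.~\eqref{eq:hyp}, write $-\partial_\E f_N(\E,0)\,d^3w=v\,dm\,d\Omega$, and use Eq.~\eqref{eq:shell}. Together with Eq.~\eqref{eq:axis} and $2/r=V^2$, this yields
\begin{align}
\G\ge{}&\frac\pi r\int dm(v)\,(1+y^2)\min\Big(1,\frac{v^3}{u^3}\Big)\nonumber\\
&\times\Big[\frac{\bar\C}{\sqrt2}-\frac83\,\frac{(1-y^3)_+(1+y^2)^2}{(1-y+y^2)^3}\Big].
\label{eq:lower}
\end{align}
We have $1-y+y^2\ge3/4$. For $0\le y\le1$, the arithmetic--geometric mean inequality and $y^2(1-y)\le4/27$ give
\begin{equation}
2(1-y^3)(1+y^2)^2\le\Big[\frac{4+2y^2(1-y)}{3}\Big]^3<2.94 .
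\end{equation}
The negative term in the bracket of Eq.~\eqref{eq:lower} is therefore smaller than $\frac83\cdot\frac{64}{27}\cdot1.47<9.3$. By Eq.~\eqref{eq:Cbound}, the positive term exceeds $9.6$. Hence $\G>0$ unless $dm=0$.

\section{Positivity at finite radius}
\label{app:finite}

Take $F=1$, $\chi>0$ and $r\ge20$. The derivative in Eq.~\eqref{eq:slow} is supported on the separatrix and on $E'=1$, so $W=W_c-W_e$ with both terms positive. Particles with $E'=1$ have local energy $h^{-1/2}$ and momentum $p_0=\sqrt{2/(r-2)}$. Let $\varepsilon$ and $u$ be the local energy and momentum of the secondary, and put $\gamma_0=\varepsilon/\sqrt h=1+\delta$. Since $1\le\varepsilon\le h^{-1/2}$, we have $1/r\le\delta\le1/9$.

Write the kernel as $\K=\K_1+\K_2+\K_3$, with
\begin{equation}
\K_1=\frac{1}{(\gamma^2-1)^{3/2}},\quad \K_2=\frac{4}{\sqrt{\gamma^2-1}},\quad \K_3=4\sqrt{\gamma^2-1}.
\end{equation}
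Direct differentiation shows that $\K$ is convex, and that it decreases for $\gamma^2<5/2$.

\textit{The escape term.} Extending the integral from $L'>4$ to the whole sphere $|\bm w|=p_0$ gives
\begin{equation}
W_e\le\frac{8\pi\chi\,p_0^3}{3r^3\sqrt h}\,\bar\K,\quad
\bar\K=\frac34\int_{-1}^1(1-y^2)\,\K(\gamma_0+p_0uy)\,dy .
\label{eq:We}
\end{equation}
Here $p_0u\le\delta$, because $\gamma\ge1$. By convexity, the means of $(\gamma-1)^{-3/2}$ and $(\gamma-1)^{-1/2}$ are largest at $p_0u=\delta$. There they equal $2\sqrt2\,\delta^{-3/2}$ and $\frac45\sqrt2\,\delta^{-1/2}$. Using $\gamma+1\ge2$, $\delta\le1/9$ and the concavity of $\K_3$,
\begin{equation}
\bar\K\le2.83\,(1+\delta)\,\K_1(\gamma_0)+1.2\,[\K_2(\gamma_0)+\K_3(\gamma_0)].
\end{equation}
Since $\K_2(\gamma_0)\ge8\delta\,\K_1(\gamma_0)$ and $\delta\ge1/r$, it follows that
\begin{equation}
\frac{\bar\K}{\K(\gamma_0)}\le\frac{2.83+12.5\,\delta}{1+8\delta}\le\frac{2.83\,r+12.5}{r+8}.
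\label{eq:Kbar}
\end{equation}

\textit{The separatrix term.} The separatrix is labeled by the radius $r_u$ of the unstable circular orbit:
\begin{equation}
L'=\frac{r_u}{\sqrt{r_u-3}},\quad E'=\frac{r_u-2}{\sqrt{r_u(r_u-3)}},\quad \frac{dE'}{dL'}=r_u^{-3/2}.
\end{equation}
Its apastron is $2r_u/(r_u-4)$, so it reaches $r$ when $4\le r_u\le4r/(r-2)$. Over this range the radial component $w_n=|\bm w\cdot\bm n|$, given by $w_n^2=E'^2/h-1-L'^2/r^2$, falls from $p_0(1-4/r)$ to zero.

The measure is $dV=L'dL'\,d\varphi\,dE'/(r^2\sqrt h\,w_n)$ for each radial direction, and $w_\perp=(L'/r)\sin\varphi$. Averaged over both directions and over $\varphi$ with weight $\sin^2\varphi$, the Lorentz factor is $\varepsilon\varepsilon'\le\gamma_0$. Jensen's inequality and the monotonicity of $\K$ then give
\begin{equation}
W_c\ge\frac{4\pi\chi\,\K(\gamma_0)}{r^4\sqrt h}\int\frac{L'^3\,(r_u^{-3}-r^{-3})}{w_n}\,dL' .
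\end{equation}
We change variable using $w_n\,dw_n=(E'r_u^{-3/2}/h-L'/r^2)\,dL'$. The integral becomes $\int I\,dw_n$, where
\begin{equation}
I=\frac{h\,r_u^2}{(r_u-2)(r_u-3)}\;\frac{1-(r_u/r)^3}{1-(r_u/r)^3\,\frac{r-2}{r_u-2}} .
\end{equation}
The last factor is at least one, and the first decreases with $r_u$. Hence $I\ge8hr^2/[(r+2)(r+6)]$. Combining this with Eq.~\eqref{eq:We},
\begin{equation}
\frac{W_c}{W_e}\ge\frac{6(r-2)^2(r-4)}{r(r+2)(r+6)}\;\frac{\K(\gamma_0)}{\bar\K}.
\end{equation}
The rational prefactor increases with $r$. For $r\ge22$ it exceeds $2.9$, while Eq.~\eqref{eq:Kbar} is below $2.83$. For $20\le r\le22$ it exceeds $2.7$, while Eq.~\eqref{eq:Kbar} is below $2.5$. Thus $W>0$ for all $r\ge20$.

\end{document}
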